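\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pv}{\operatorname{p.v.}}

\begin{document}
\title[Commutators of Finite Rank and Kato's Conjecture]{Finite Rank Commutators of Functions of Position and Momentum, and Kato's Conjecture}
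\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all bounded measurable real functions $f$ and $g$ for which the commutator $i[f(P),g(Q)]$ has finite non-zero rank. Either one function is rational and the other is a step function, or $f$ and $g$ are rational functions of $e^{\beta p}$ and $e^{\alpha x}$ with $\alpha\beta=2\pi$. To prove this we attach to the commutator an overdetermined linear system, analogous to the system of a Lie algebra operator vessel. Its compatibility produces a compact Riemann surface on which the translations act, and its singularities then determine both functions. As an application we prove Kato's conjecture on positive commutators in every finite rank. We also show that in infinite rank positivity does not even force $g$ to be analytic.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivation}

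Let $Q$ be multiplication by $x$ on $L^2(\RR)$ and let $P=-i\,d/dx$. For bounded measurable real functions $f$ and $g$ put
\[
K=i[f(P),g(Q)].
\]
The question of when $K\geq 0$ goes back to Howland \cite{How}, who used such a commutator in the perturbation theory of dense point spectra. It was taken up by Kato \cite{Kato}. For $a>0$ let $\mathrm K_a$ be the class of bounded real functions that continue analytically to the strip $|\im z|<a$ and satisfy $\im f(z)\cdot\im z\geq0$ there. Kato proved that $K\geq0$ whenever $f\in \mathrm K_a$, $g\in \mathrm K_b$ and $ab=\pi/2$. The converse is known as Kato's conjecture: if $K\geq0$ and $K\neq0$, then either $(f,g)$ or $(-f,-g)$ is such a pair.

Kato confirmed the converse for commutators of rank one, under a mild regularity assumption. In that case $f$ and $g$ are hyperbolic tangents. Further partial results are due to Herbst and Kriete \cite{HK} and to Froese and Herbst \cite{FH}. Frank and Ivanisvili \cite{FI} have announced that $f=g=\arctan$ is a counterexample to the unrestricted conjecture. That commutator has infinite rank. As far as we know, the conjecture has remained open in every finite rank greater than one.

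Behind it lies a question in which positivity plays no role: when does $K$ have finite rank? For $f(p)=\operatorname{sgn}p$ the commutator is made of two Hankel operators, and Kronecker's theorem says that $g$ must be rational (see \cite{Pel}). Hyperbolic tangents are of a different nature. They are tied to the fact that $e^{\alpha Q}$ and $e^{\beta P}$ commute formally, but not strongly, when $\alpha\beta=2\pi$ (see \cite{Fug}). We will show that these two phenomena account for all commutators of finite rank.

Our method has a parallel in the work of Shamovich and Vinnikov \cite{SV} on non-skewselfadjoint representations of Lie algebras. They embed a representation in a vessel, whose state has to satisfy one linear equation for each direction in a Lie group. The system is therefore overdetermined. For the $ax+b$ group and a finite dimensional input space, the compatibility conditions leave a finite dimensional space of solutions with tightly controlled singularities, and this forces the characteristic function to be rational. We likewise pass from finite rank to rationality, and we borrow their terminology, with the translations of the line as the group and the range of $K$ as the input space. No theorem of \cite{SV} is used, and our vessel is a simplified analogue of theirs.

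Two older ideas also enter. Commuting operators with finite dimensional input spaces lie on an algebraic curve, as in Liv\v{s}ic's theory of the discriminant curve \cite{LKMV}. A curve with a one-parameter group of automorphisms has genus at most one, as in Weierstrass's theorem on algebraic addition theorems.

\subsection*{Structure of the Paper}

In Section \ref{sec:vessel} we compute the kernel of $K$ and define the associated system. We show in Proposition \ref{prop:core} that its compatibility yields a translation invariant space of finite dimension over the field of rational functions of $g$.

In Section \ref{sec:freq} we construct the discriminant curve and use it to determine $g$. We then determine $f$ from the singularities of the states. Functions that are constant on a set of positive measure need a separate argument, given in Subsection \ref{subsec:atoms}. The outcome is Theorem \ref{thm:main}, the list of all commutators of finite non-zero rank together with their ranks. Nothing beyond boundedness and measurability is assumed.

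Section \ref{sec:kato} treats positive commutators, and Theorem \ref{thm:kato} is the main application. {\em The commutator $K$ is non-negative and of finite non-zero rank if and only if, up to additive constants and a simultaneous change of sign,
\[
f(p)=\sum_{j=1}^m a_j\tanh\frac{\beta(p-p_j)}2,\qquad
g(x)=\sum_{k=1}^l b_k\tanh\frac{\alpha(x-x_k)}2,
\]
with $a_j,b_k,\alpha,\beta>0$ and $\alpha\beta=2\pi$. In particular, Kato's conjecture holds in every finite rank.} Proposition \ref{prop:infinite} shows that the rank assumption cannot be dropped. We do not describe all positive commutators of infinite rank.

\section{The Vessel of a Commutator}\label{sec:vessel}

\subsection{Definitions and Basic Results}\label{subsec:defs}

Let $\cM$ be the algebra of complex measurable functions on $\RR$, modulo null sets. Its finite dimensional subspaces are closed under convergence almost everywhere. We write $(\tau_tv)(x)=v(x+t)$ and $g_t=\tau_tg$. On $L^2(\RR)$ the operator $\tau_t$ commutes with $f(P)$, so
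\begin{equation}\label{eq:cov}
\tau_tK\tau_{-t}=i[f(P),g_t(Q)].
\end{equation}
The Fourier transform shows that $K$ is unitarily equivalent to the commutator of the pair $(\check g,-f)$, where $\check g(p)=g(-p)$. We refer to this as \emph{exchanging} $f$ and $g$.

Let $h$ be the tempered distribution with $f(P)\varphi=h*\varphi$, so that formally $f(p)=\int h(u)e^{-ipu}\,du$. If $g$ is smooth, the distribution kernel of $K$ is
\begin{equation}\label{eq:kernel}
K(x,y)=i\,(g(y)-g(x))\,h(x-y).
\end{equation}
We say that a kernel $k(x,y)$ has \emph{finite rank} if its sections $k(\cdot,y)$ lie, for almost every $y$, in one finite dimensional space.

An \emph{exponential polynomial} is a finite sum $E(u)=\sum_\omega q_\omega(u)e^{\omega u}$ with non-zero polynomials $q_\omega$. The numbers $\omega\in\CC$ are its \emph{exponents}. Its \emph{order} $\sum_\omega(1+\deg q_\omega)$ is the dimension of the span of its translates. We use three standard facts. The functions $u^je^{\omega u}$ are linearly independent. If $E\in L^2(1,\infty)$, then all exponents have negative real part. If $E(u)/u$ is square integrable over $|u|>1$, then $E=\sum c_je^{ip_ju}$ with constants $c_j$ and real $p_j$.

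From here to the end of Subsection \ref{subsec:atoms} we assume that \emph{$K$ has finite rank $n\geq1$}. In particular, $f$ and $g$ are not constant.

\begin{lem}\label{lem:kernel}
\begin{enumerate}
\item There is no sequence $t_k\to\infty$ with $g_{t_k}\to g$ almost everywhere. In particular, $g$ is not periodic.
\item On $\RR\setminus\{0\}$ the distribution $h$ is a continuous function that does not vanish identically, and \eqref{eq:kernel} holds for almost every $(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Along a sequence as in (1), the right hand side of \eqref{eq:cov} would tend strongly to $K$. The left hand side tends weakly to $0$, because $K$ is compact. This proves (1).

For $\chi\in C_c^\infty(\RR)$ the function $G=\int\chi(t)g_t\,dt$ is smooth. By \eqref{eq:cov} and the smooth case of \eqref{eq:kernel},
\[
i\,(G(y)-G(x))\,h(x-y)=\int\chi(t)K(x+t,y+t)\,dt .
\]
The right hand side is continuous, since $K(x,y)$ is a finite sum of products of $L^2$ functions. A number $u_0\neq0$ is not a period of $g$, so we can choose $\chi$ and $x_0$ with $G(x_0)\neq G(x_0-u_0)$. Hence $h$ is continuous near $u_0$.

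It follows that $\langle f(P)\varphi,\psi\rangle=\iint h(x-y)\varphi(y)\overline{\psi(x)}\,dx\,dy$ for all $\varphi,\psi\in L^2$ with disjoint compact supports. This gives \eqref{eq:kernel} almost everywhere. Since $K\neq0$, the function $h$ is not zero.
\end{proof}

When we regard $h$ as an element of $\cM$, we mean this continuous function. The next lemma is a local form of a theorem of Levi-Civita \cite{LC}.

\begin{lem}\label{lem:LC}
Let $I,J$ be open intervals and let $H$ be locally integrable on $I-J$. If $H(x-y)$ has finite rank on $I\times J$, then $H$ agrees almost everywhere on $I-J$ with an exponential polynomial.
\end{lem}

\begin{proof}
The functions $\int H(\cdot-y)\rho(y)\,dy$, with $\rho\in C_c^\infty(J)$, form a finite dimensional space of smooth functions on $I$. This space is closed under differentiation, so it consists of exponential polynomials. Letting $\rho$ tend to a point mass, we see that it contains $H(\cdot-y)$ for every $y\in J$. By analyticity, the resulting expressions for $H$ on the overlapping intervals $I-y$ agree.
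\end{proof}

\begin{lem}\label{lem:halflines}
Suppose that $h$ equals an exponential polynomial $h_+$ on $(0,\infty)$ and an exponential polynomial $h_-$ on $(-\infty,0)$. Then the exponents of $h_+$ have negative real part, those of $h_-$ have positive real part, and $f$ is rational.
\end{lem}

\begin{proof}
Choose $\rho\in C_c^\infty(\RR)$ with $\int\rho(y)e^{-\omega y}dy\neq0$ for every exponent $\omega$ of $h_\pm$. Then $h_\pm*\rho$ has the same exponents as $h_\pm$. Near $\pm\infty$ it equals $f(P)\rho\in L^2$, which gives the first two claims. So the function $h$ is integrable and has a rational Fourier transform. The distribution $h$ differs from this function by a distribution supported at $0$, whose Fourier transform is a polynomial.
\end{proof}

\subsection{Associated System}\label{subsec:system}

Put $h_y(x)=h(x-y)$ for $y\in\RR$.

\begin{dfn}
The \emph{vessel} of the pair $(f,g)$ consists of:
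\begin{itemize}
\item the \emph{state space} $\cH\subset\cM$, the linear span of all the functions $h_y$;
\item the commuting operators of multiplication by $g_t$, $t\in\RR$;
\item the \emph{input spaces} $\cN_t=\tau_t\cN$, where $\cN$ is the range of $K$.
\end{itemize}
\end{dfn}

The state space is translation invariant, and each input space has dimension $n$.

\begin{prop}\label{prop:system}
For all $y,t\in\RR$ there are $\lambda_t\in\RR$ and $v_t\in\cN_t$ such that
\begin{equation}\label{eq:system}
(g_t-\lambda_t)\,h_y=v_t .
\end{equation}
Consequently $g_t\cH\subset\cH+\cN_t$ for every $t$.
\end{prop}

\begin{proof}
By translation it suffices to take $t=0$. For almost every $y$, equation \eqref{eq:kernel} gives the claim with $\lambda_0=g(y)$, and $|\lambda_0|\leq\|g\|_\infty$. An arbitrary $y$ is a limit of such points $y_k$, and we may assume that $g(y_k)$ converges to some $\lambda_0$. Then $(g-g(y_k))h_{y_k}$ converges almost everywhere to $(g-\lambda_0)h_y$, which therefore lies in $\cN$.
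\end{proof}

\begin{rem}
Equations \eqref{eq:system} have the form of the frequency domain system of \cite[Sec.\ 2.1]{SV}, with state $h_y$, frequencies $\lambda_t$ and inputs $v_t$. One state solves them for all $t$ at once. Eliminating it gives the compatibility conditions $(g_s-\lambda_s)v_t=(g_t-\lambda_t)v_s$.
\end{rem}

\begin{ex}
For $f(p)=\operatorname{sgn}p$ we have $h(u)=i/(\pi u)$, so the states are Cauchy kernels. For $f(p)=\tanh(\beta p/2)$ and $\alpha\beta=2\pi$ we have $h(u)=i\alpha/(2\pi\sinh(\alpha u/2))$. Taking $g(x)=\tanh(\alpha x/2)$ gives Kato's commutator of rank one,
\[
K(x,y)=\frac{\alpha}{2\pi\cosh(\alpha x/2)\cosh(\alpha y/2)} .
\]
\end{ex}

\subsection{Compatibility}\label{subsec:compat}

We call $c\in\RR$ an \emph{atom} of $g$ if the set $\{g=c\}$ has positive measure. Suppose that $g$ has no atoms. Then the rational functions of $g$ form a subfield $\cK=\CC(g)$ of $\cM$, isomorphic to the field of rational functions in one variable, and $\cM$ is a vector space over $\cK$.

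\begin{prop}\label{prop:core}
If $g$ has no atoms, there is a $\cK$-subspace $\cW\subset\cM$ with $1\leq\dim_\cK\cW\leq n$ that is invariant under all translations and under multiplication by every $g_t$.
\end{prop}

\begin{proof}
Call a complex subspace of $\cH$ \emph{large} if it has finite codimension. By \eqref{eq:system} with $t=0$ we have $\cH\subset\cK\cN$, so $\dim_\cK\cK\cH\leq n$. The intersection of two large subspaces is large. Hence among the spaces $\cK\cH'$, with $\cH'$ large, there is a least one. Call it $\cW$, and fix a large $\cH'$ with $\cK\cH'=\cW$.

We first show that $\cW\neq0$. It suffices to show that $\cH$ is infinite dimensional, so suppose that it is not. Since $h$ is the almost everywhere limit of $h_y$ as $y\to0$, it is then a linear combination of functions $h_y$ with $y\neq0$. Thus $h$ is bounded near $0$, and so it is locally integrable. By Lemma \ref{lem:LC} it is a single exponential polynomial on $\RR$. By Lemma \ref{lem:halflines} this polynomial has no exponents, so $h=0$. This contradicts Lemma \ref{lem:kernel}.

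Next fix $t$ and put $\cH''=\{v\in\cH':g_tv\in\cH'\}$. By Proposition \ref{prop:system}, this is the kernel of a linear map from $\cH'$ to the finite dimensional space $(\cH+\cN_t)/\cH'$. So $\cH''$ is large, and $\cK\cH''=\cW$ by minimality. Therefore
\[
g_t\cW=\cK\,g_t\cH''\subset\cK\cH'=\cW .
\]

For $\lambda\in\CC$, multiplication by $g_t-\lambda$ is an injective $\cK$-linear map of $\cW$ into itself, and hence is bijective. So $\cW$ is also a vector space over $\CC(g_t)$, and it contains $\CC(g_t)\cH'$. On the other hand, $\tau_t$ permutes the large subspaces and carries $\cK$ onto $\CC(g_t)$. Thus $\tau_t\cW$ is the least of the $\CC(g_t)$-spans of large subspaces. It follows that $\tau_t\cW\subset\cW$.
\end{proof}

\section{Frequency Domain Analysis}\label{sec:freq}

\subsection{The Discriminant Curve}\label{subsec:curve}

Assume that $g$ has no atoms. Let $\cA$ be the $\cK$-subalgebra of $\cM$ generated by all the translates $g_t$.

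\begin{prop}\label{prop:field}
The algebra $\cA$ is a finite field extension of $\cK$, and every $\tau_t$ restricts to an automorphism of $\cA$.
\end{prop}

\begin{proof}
Consider the set on which the elements of a $\cK$-basis of $\cW$ do not all vanish. Up to a null set it is independent of the basis. It has positive measure and is invariant under all translations, so it has full measure. Hence $\cA$ acts faithfully on $\cW$, and $\dim_\cK\cA<\infty$.

The functions $g_t-\lambda$ are not zero divisors, so they are invertible in $\cA$. Thus $\CC(g_t)\subset\cA$, and $\cA$ is translation invariant.

Since $\cA$ has no nilpotent elements, it is a finite product of fields. The translations permute its finitely many idempotents. The group $\RR$ is divisible and so has no non-trivial finite quotient. Hence every idempotent is translation invariant, and therefore equals $0$ or $1$.
\end{proof}

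Thus $\cA$ is isomorphic to the field of meromorphic functions on a compact Riemann surface $\cC$, which we call the \emph{discriminant curve}. We use the standard facts on automorphisms of such surfaces, for which see \cite{FK}.

\begin{thm}\label{thm:g}
If $g$ has no atoms, then $g=S\circ w$ almost everywhere, where $S$ is a non-constant rational function and one of the following holds:
\begin{enumerate}
\item $w(x)=x$;
\item $w(x)=e^{\alpha x}$ with $\alpha>0$, and the identity $S(cX)\equiv S(X)$ holds only for $c=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose two generators of the field $\cA$ over $\CC$. They satisfy an irreducible polynomial equation. A non-zero element of $\cA$ vanishes only on a null set, so for almost every $x$ the values of the generators form a smooth point of the corresponding plane curve. This defines a measurable map $\xi\colon\RR\to\cC$. It takes each value only on a null set, and $\cA$ consists of the functions $S\circ\xi$ with $S$ meromorphic on $\cC$.

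The automorphism $\tau_t$ of $\cA$ is induced by an automorphism $\theta_t$ of $\cC$, so that
\[
\xi(x+t)=\theta_t(\xi(x))\quad\text{for almost every }x .
\]
The homomorphism $t\mapsto\theta_t$ is injective, because $g$ is not periodic. A surface of genus at least two has a finite automorphism group, so $\cC$ is a torus or a sphere.

On a torus the translations have finite index in the automorphism group. By divisibility of $\RR$, every $\theta_t$ is then a translation. On a sphere, $\theta_1$ is a M\"obius transformation of infinite order. In a suitable coordinate its centralizer is either $\{X\mapsto X+a\}$ or $\{X\mapsto aX\}$. In every case, therefore, $\cC$ is the union of a finite set and a group $\Gamma$, which is a torus, $\CC$ or $\CC^*$, and $\theta_t$ is translation by an element $a(t)\in\Gamma$.

Write $\Gamma$ additively. Then $a(t)=\xi(x+t)-\xi(x)$ for almost every $x$. By Fubini's theorem the homomorphism $a$ is measurable, and hence it is continuous. The function $\xi-a$ is translation invariant, so $\xi(x)=\xi_0+a(x)$ almost everywhere.

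If $\Gamma$ is a torus, there are $t_k\to\infty$ with $a(t_k)\to0$. Then $g_{t_k}\to g$ almost everywhere, contrary to Lemma \ref{lem:kernel}. If $\Gamma=\CC$, then $\cA=\CC(x)$ and we obtain (1).

If $\Gamma=\CC^*$, then $\cA=\CC(e^{\alpha x})$ for some complex $\alpha\neq0$, and $g(x)=S(e^{\alpha x})$. Suppose that $S(cX)\equiv S(X)$. Then the substitution $X\mapsto cX$ fixes every translate of $g$. These generate the field $\cA$, so $c=1$. Consequently the periods of the meromorphic function $S(e^{\alpha z})$ are exactly $(2\pi i/\alpha)\ZZ$. This function is real on $\RR$, so its group of periods is invariant under conjugation. Hence $\alpha$ is real or purely imaginary. The second possibility is excluded because $g$ is not periodic. Replacing $X$ by $1/X$ if necessary, we may take $\alpha>0$.
\end{proof}

\subsection{Singularities of the States}\label{subsec:sing}

We keep the notation of Theorem \ref{thm:g} and write $X=w(x)$, $Y=w(y)$. Then $w(x-y)$ equals $X-Y$ in case (1) and $X/Y$ in case (2). Put $\delta(u)=u$ in case (1) and $\delta(u)=e^{\alpha u}-1$ in case (2).

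The singularities of the state $h_y$ move with $y$, while those of the inputs are fixed. This is what determines $h$.

\begin{prop}\label{prop:h}
If $g$ has no atoms, then $E=\delta h$ is an exponential polynomial on $\RR\setminus\{0\}$, given by the same formula on both half-lines.
\end{prop}

\begin{proof}
Write $S=a/b$ with coprime polynomials $a,b$. By \eqref{eq:kernel},
\[
b(X)b(Y)K(x,y)=\sum_{k=0}^mY^k\,c_k(w(x-y))\,h(x-y),
\]
where the $c_k$ are polynomials and $c_m\neq0$. The left hand side is a finite sum of products of a locally square integrable function of $x$ and one of $y$. This property is preserved by the shift $\Delta\colon(x,y)\mapsto(x+1,y+1)$.

Apply $(\Delta-1)^m$ in case (1), and $\prod_{k<m}(\Delta-e^{k\alpha})$ in case (2). The terms with $k<m$ disappear. After dividing by $Y^m$ in case (2), we find that $c_m(w(x-y))h(x-y)$ is again such a finite sum. By Lemma \ref{lem:LC}, the function $(c_m\circ w)\,h$ is an exponential polynomial.

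We can therefore write
\[
h(u)=\sum_{\nu=1}^s e_\nu(u)\,r_\nu(w(u))
\]
with rational functions $r_\nu$. In case (1) the $e_\nu$ are distinct exponentials $e^{\omega u}$. In case (2) they are the functions $u^je^{\omega u}$, where $0\leq j\leq J$ and $\omega$ runs over a finite set of numbers that are distinct modulo $\alpha\ZZ$. In both cases the $e_\nu$ are linearly independent over the field $\CC(w)$, and
\[
e_\nu(x-y)=\sum_\mu M_{\mu\nu}(y)\,e_\mu(x)
\]
with an invertible matrix $M(y)$.

Expand $K(\cdot,y)$ in the functions $e_\mu$, with coefficients in $\CC(w)$. The coefficients are
\[
i\,(S(Y)-S(X))\sum_\nu M_{\mu\nu}(y)\,r_\nu(w(x-y)),
\]
regarded as rational functions of $X$. For almost every $y$ the function $K(\cdot,y)$ lies in the finite dimensional space $\cN$. So these coefficients lie in one finite dimensional space of rational functions. Since $M(y)$ is invertible, the same is true of
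\begin{equation}\label{eq:moving}
(S(X)-S(Y))\,r_\nu(w(x-y)).
\end{equation}
In particular the poles of \eqref{eq:moving}, as a function of $X$, lie in a finite set that does not depend on $y$.

Let $c\in\CC$ be a pole of $r_\nu$, with $c\neq0$ in case (2). The second factor of \eqref{eq:moving} then has a pole at $X=Y+c$ in case (1), and at $X=cY$ in case (2). For almost every $y$ this pole must be cancelled by the first factor. Hence $S(Y+c)\equiv S(Y)$ or $S(cY)\equiv S(Y)$, respectively. This forces $c=0$ in case (1) and $c=1$ in case (2). The pole is simple, since $S(X)-S(Y)$ has a simple zero at $X=Y$ for all but finitely many $Y$.

Thus $u\,r_\nu(u)$ is a polynomial in case (1), and $(X-1)r_\nu(X)$ is a Laurent polynomial in case (2). The claim follows.
\end{proof}

To pass from $h$ to $f$ we use two classical integrals. For real $p_j$,
\begin{equation}\label{eq:sgn}
\pv\int\frac{e^{ip_ju}}{u}\,e^{-ipu}\,du=-i\pi\operatorname{sgn}(p-p_j).
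\end{equation}
For $0<\re\omega<\alpha$ and $\beta=2\pi/\alpha$,
\begin{equation}\label{eq:cot}
\pv\int\frac{e^{\omega u}}{e^{\alpha u}-1}\,e^{-ipu}\,du
=-\frac\pi\alpha\cot\frac{\pi(\omega-ip)}\alpha
=-\frac{i\pi}\alpha\,\frac{e^{\beta p}+e^{-i\beta\omega}}{e^{\beta p}-e^{-i\beta\omega}} .
\end{equation}
The map $\omega\mapsto e^{-i\beta\omega}$ is a conformal bijection of the strip $0<\re\omega<\alpha$ onto $\CC\setminus[0,\infty)$. Differentiating \eqref{eq:cot} in $\omega$ and using partial fractions, we obtain the following.

\begin{lem}\label{lem:fourier}
Let $\alpha,\beta>0$ and $\alpha\beta=2\pi$. The Fourier transforms of the distributions $\pv E(u)/(e^{\alpha u}-1)$, where $E$ is an exponential polynomial with exponents in $0<\re\omega<\alpha$, are exactly, up to additive constants, the functions $R(e^{\beta p})$ with $R$ rational and without poles in $[0,\infty]$. The degree of $R$ is the order of $E$.
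\end{lem}

\begin{prop}\label{prop:f}
Suppose that $g$ has no atoms. In case {\rm(1)} of Theorem \ref{thm:g}, $f$ is a step function with finitely many jumps. In case {\rm(2)}, $f(p)=R(e^{2\pi p/\alpha})$ with $R$ rational.
\end{prop}

\begin{proof}
The function $g=S\circ w$ is bounded, so it has finite limits at $\pm\infty$. Choose $y$ such that $g(y)$ differs from both limits, $K(\cdot,y)\in L^2$, and \eqref{eq:kernel} holds for almost every $x$. It follows that $h=E/\delta$ is square integrable over $|u|>1$.

In case (1) this gives $E=\sum c_je^{ip_ju}$ with real $p_j$. In case (2) both $E(-u)$ and $e^{-\alpha u}E(u)$ belong to $L^2(1,\infty)$, so all exponents of $E$ satisfy $0<\re\omega<\alpha$.

The distribution $h-\pv E/\delta$ is supported at $0$. By \eqref{eq:sgn} and Lemma \ref{lem:fourier}, $f$ differs from a bounded function of the stated form by a polynomial. That polynomial is bounded, and hence constant.
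\end{proof}

\subsection{The Case of an Atom}\label{subsec:atoms}

\begin{prop}\label{prop:atom}
If $g$ has an atom, then $f$ is rational.
\end{prop}

\begin{proof}
Let $c$ be an atom, let $A=\{g=c\}$, and let $B$ be the complement of $A$. Both sets have positive measure. By \eqref{eq:kernel}, the kernel $h(x-y)$ has rank at most $n$ on $A\times B$ and on $B\times A$.

Suppose that $u_0$ is not a period of $A$. Then one of the sets $A\cap(B+u_0)$ and $B\cap(A+u_0)$ has positive measure. Hence $u_0=x_0-y_0$, where one of $x_0,y_0$ is a density point of $A$ and the other is a density point of $B$.

We claim that $A$ has no non-zero period. We have
\[
(g(Q)-c)\,1_B(Q)f(P)1_A(Q)=[g(Q),f(P)]\,1_A(Q),
\]
and $g(Q)-c$ is injective on $L^2(B)$. So $F=1_B(Q)f(P)1_A(Q)$ has finite rank. If $T\neq0$ were a period of $A$, the range of $F$ would be invariant under $\tau_T$. Since $\tau_T$ has no eigenvectors in $L^2$, we would get $F=F^*=0$. Then $h(x-y)=0$ almost everywhere on $A\times B$ and on $B\times A$. By continuity and the previous paragraph, $h$ would vanish outside the group of periods of $A$. That group is discrete, so $h=0$ on $\RR\setminus\{0\}$, contrary to Lemma \ref{lem:kernel}. This proves the claim.

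Now fix $u_0\neq0$ and write $u_0=x_0-y_0$ as above. Say that $x_0$ is a density point of $A$ and $y_0$ of $B$; the other case is symmetric. Choose $0<\varepsilon<|u_0|/4$ so small that the sets $(x_0-2\varepsilon,x_0+2\varepsilon)\setminus A$ and $(y_0-2\varepsilon,y_0+2\varepsilon)\setminus B$ have measure less than $\varepsilon/(n+1)$. For $\xi,\eta\in(-\varepsilon,\varepsilon)^{n+1}$ put
\[
D(\xi,\eta)=\det\big[h(u_0+\xi_j-\eta_k)\big]_{j,k=0}^n .
\]
For every $(\xi,\eta)$, the numbers $s\in(-\varepsilon,\varepsilon)$ such that
\[
x_0+\xi_j+s\in A\quad\text{and}\quad y_0+\eta_j+s\in B\qquad(0\leq j\leq n)
\]
form a set of positive measure. The differences of these points do not depend on $s$. By the rank bound on $A\times B$ and Fubini's theorem, $D=0$ almost everywhere, and hence everywhere by continuity.

So $h(u_0+\xi-\eta)$ has finite rank on the square $|\xi|,|\eta|<\varepsilon$. By Lemma \ref{lem:LC}, $h$ is an exponential polynomial near $u_0$. Since $u_0\neq0$ was arbitrary, $h$ is an exponential polynomial on each half-line, and Lemma \ref{lem:halflines} applies.
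\end{proof}

\subsection{Classification}\label{subsec:class}

We now drop the standing assumption on $K$.

\begin{thm}\label{thm:main}
Let $f$ and $g$ be bounded measurable real functions on $\RR$. Then $K=i[f(P),g(Q)]$ has finite non-zero rank if and only if, after a change on null sets, one of the following holds.
\begin{enumerate}
\item[(a)] $g$ is a non-constant rational function and $f$ is a step function with $m$ jumps, $1\leq m<\infty$. The rank is $m\deg g$.
\item[(b)] $f$ is a non-constant rational function and $g$ is a step function with $m$ jumps, $1\leq m<\infty$. The rank is $m\deg f$.
\item[(c)] $f(p)=R(e^{\beta p})$ and $g(x)=S(e^{\alpha x})$, where $R,S$ are non-constant rational functions, $\alpha,\beta>0$ and $\alpha\beta=2\pi$. The rank is $\deg R\cdot\deg S$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $K$ has finite non-zero rank. If $g$ has no atoms, Theorem \ref{thm:g} and Proposition \ref{prop:f} give (a) or (c). If $g$ has an atom, then $f$ is rational by Proposition \ref{prop:atom}. Being non-constant, $f$ has no atoms. Exchanging $f$ and $g$, we obtain (b) from the case already treated.

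For the converse it suffices, by the same exchange, to consider (a) and (c). Here $g$ is smooth, so \eqref{eq:kernel} holds in the sense of distributions. For a rational function $S$ put
\[
L_S(X,Y)=\frac{S(X)-S(Y)}{X-Y}.
\]
In case (a), let $f$ jump by $d_j$ at $p_j$. Then \eqref{eq:sgn} gives
\begin{equation}\label{eq:factA}
K(x,y)=e(x-y)\,L_g(x,y),\qquad e(u)=\frac1{2\pi}\sum_{j=1}^m d_je^{ip_ju}.
\end{equation}
In case (c), boundedness means that $R$ and $S$ have no poles in $[0,\infty]$. Let $E$ correspond to $R$ as in Lemma \ref{lem:fourier}. With $X=e^{\alpha x}$ and $Y=e^{\alpha y}$ we get
\begin{equation}\label{eq:factC}
K(x,y)=e(x-y)\,(XY)^{1/2}L_S(X,Y),\qquad e(u)=-ie^{-\alpha u/2}E(u).
\end{equation}

In both formulas the second factor is real and symmetric, so $e(x-y)$ is a Hermitian kernel. Write
\[
e(x-y)=\sum_{j,k}e_j(x)\,M_{jk}\,\overline{e_k(y)},
\]
where $(e_j)$ is a basis of the span of the translates of $e$. The matrix $M$ is Hermitian and invertible. Its size is $m$ in case (a) and $\deg R$ in case (c).

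Put $S=g$ in case (a). In both cases write $S=a/b$ with coprime real polynomials, and let $d=\deg S$. Then
\[
L_S(X,Y)=\sum_{j,k=0}^{d-1}\frac{X^j}{b(X)}\,N_{jk}\,\frac{Y^k}{b(Y)},
\]
where $N$ is the B\'ezout matrix of $a$ and $b$. It is real and symmetric, and it is invertible because $a$ and $b$ are coprime.

In case (a) the functions $e_j$ are linearly independent over $\CC(x)$. In case (c) their exponents lie in the strip $|\re\omega|<\alpha/2$. These exponents are distinct modulo $\alpha\ZZ$, so the $e_j$ are linearly independent over $\CC(e^{\alpha x})$. Hence the functions
\[
\frac{e_j(x)\,x^k}{b(x)}\quad\text{in case (a)},\qquad
\frac{e_j(x)\,X^{k+1/2}}{b(X)}\quad\text{in case (c)},\qquad 0\leq k<d,
\]
are linearly independent. They belong to $L^2$, because $\deg b=d$ and $b$ has no zeros on the closure of the range of the variable. With respect to these functions the kernel of $K$ has the matrix $M\otimes N$. This gives the stated ranks.
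\end{proof}

\begin{rem}\label{rem:inertia}
The proof shows that $K$ has the same numbers of positive and of negative eigenvalues as $M\otimes N$. In particular, $K\geq0$ if and only if $M$ and $N$ are both positive definite or both negative definite.
\end{rem}

\section{Positive Commutators}\label{sec:kato}

\subsection{Kato's Conjecture in Finite Rank}

\begin{thm}\label{thm:kato}
Let $f$ and $g$ be bounded measurable real functions. Then $K=i[f(P),g(Q)]$ is non-negative and of finite non-zero rank if and only if one of the pairs $(f,g)$, $(-f,-g)$ is almost everywhere of the form
\begin{equation}\label{eq:tanh}
\begin{split}
f(p)&=a_0+\sum_{j=1}^m a_j\tanh\frac{\beta(p-p_j)}2,\\
g(x)&=b_0+\sum_{k=1}^l b_k\tanh\frac{\alpha(x-x_k)}2 .
\end{split}
\end{equation}
Here $m,l\geq1$, the $p_j$ are distinct real numbers and so are the $x_k$, the coefficients $a_j,b_k$ with $j,k\geq1$ are positive, $\alpha,\beta>0$ and $\alpha\beta=2\pi$. The rank of $K$ is $ml$. The functions \eqref{eq:tanh} belong to $\mathrm K_{\pi/\beta}$ and $\mathrm K_{\pi/\alpha}$, and the product of these two widths is $\pi/2$.
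\end{thm}

\begin{proof}
Suppose that $K\geq0$ has finite non-zero rank, and apply Theorem \ref{thm:main}. In case (a) the matrix $N$ is definite by Remark \ref{rem:inertia}, so $g'(x)=L_g(x,x)$ has constant sign. This is impossible, because a bounded rational function has the same limit at $+\infty$ and $-\infty$. Case (b) is excluded by exchanging $f$ and $g$.

So we are in case (c). After replacing $(f,g)$ by $(-f,-g)$ if necessary, both $M$ and $N$ are positive definite.

Positivity of $M$ means that $e$ is a positive definite function, and hence bounded. A bounded exponential polynomial has the form $e(u)=\sum_j c_je^{ip_ju}$ with distinct real $p_j$. In the basis of these exponentials $M$ is diagonal with entries $c_j$, so $c_j>0$. By \eqref{eq:factC} we have $E(u)=i\sum_jc_je^{(\alpha/2+ip_j)u}$. Formula \eqref{eq:cot} then gives
\[
f(p)=a_0+\frac\pi\alpha\sum_jc_j\tanh\frac{\beta(p-p_j)}2 .
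\]

Positivity of $N$ gives $\im S(X)/\im X=L_S(X,\overline X)>0$ for every non-real $X$ that is not a pole. Thus $S$ maps the upper half-plane into itself, so its poles are real and simple and have negative residues. There are no poles in $[0,\infty]$. Therefore
\begin{equation}\label{eq:pick}
S(X)=S(\infty)-\sum_k\frac{s_k}{X+e^{\alpha x_k}},\qquad s_k>0 .
\end{equation}
For $X=e^{\alpha x}$ we have
\[
-\frac1{X+e^{\alpha x_k}}=\frac{e^{-\alpha x_k}}2\Big(\tanh\frac{\alpha(x-x_k)}2-1\Big),
\]
so $g$ has the form \eqref{eq:tanh}.

Conversely, the functions \eqref{eq:tanh} fall under case (c), with $\deg R=m$ and $\deg S=l$. The same formulas show that $e(u)=\sum c_je^{ip_ju}$ with $c_j>0$ and that $S$ has the form \eqref{eq:pick}. Both factors in \eqref{eq:factC} are then positive semidefinite kernels, so $K\geq0$. The last assertion holds because $\tanh z\in\mathrm K_{\pi/2}$.
\end{proof}

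\begin{rem}
If the rank of a positive commutator is a prime number, then one of $f$ and $g$ consists of a single hyperbolic tangent. For $m=l=1$ we recover Kato's result, with no regularity assumption.
\end{rem}

\subsection{Example: Infinite Rank}

The counterexample announced in \cite{FI} consists of analytic functions whose strips are too narrow. The following proposition, which does not depend on it, shows that analyticity itself can fail.

\begin{prop}\label{prop:infinite}
Let $g$ be bounded with $g'=e^v$, where $v$ is smooth and real and $v',v''$ are bounded. Then $i[\arctan(P/a),g(Q)]$ is non-negative and non-zero for all sufficiently large $a$.
\end{prop}

\begin{proof}
Write $u=x-y$. For $f(p)=\arctan(p/a)$ we have $-iu\,h(u)=\frac12e^{-a|u|}$. By \eqref{eq:kernel},
\[
K(x,y)=\tfrac12\,g'(x)^{1/2}\,\ell(x,y)\,e^{-a|u|}\,g'(y)^{1/2},
\]
where
\[
\ell(x,y)=\int_0^1\exp\Big(v(sx+(1-s)y)-\frac{v(x)+v(y)}2\Big)\,ds .
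\]
In particular $K\neq0$. The function $g'$ is integrable and has a bounded logarithmic derivative, so it is bounded.

The function $\ell$ is symmetric and equals $1$ on the diagonal, so its gradient vanishes there. Its derivatives of order at most two are $O(e^{C|u|})$ for some $C>0$. Hence the derivatives of order $k=0,1,2$ of $r=\ell-1$ are $O(|u|^{2-k}e^{C|u|})$.

Take $a\geq2C$. Let $T_0$ and $T_1$ be the bounded operators with kernels $e^{-a|u|}$ and $r(x,y)e^{-a|u|}$. It suffices to prove that $T_0+T_1\geq0$. We test this on the functions $\varphi=a\chi-\chi'$ with $\chi\in C_c^\infty(\RR)$, which are dense in $L^2$.

Since $T_0=2a(P^2+a^2)^{-1}$, we have $\langle T_0\varphi,\varphi\rangle=2a\|\chi\|^2$. The kernel of $T_1$ is $C^1$ and has locally bounded second derivatives. Integrating by parts,
\[
\langle T_1\varphi,\varphi\rangle=\iint\Big[(a+\partial_x)(a+\partial_y)\big(r\,e^{-a|u|}\big)\Big]\,\chi(y)\overline{\chi(x)}\,dx\,dy .
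\]
The expression in square brackets is bounded by $C_1(1+a|u|)^2e^{-a|u|/2}$, with $C_1$ independent of $a$. By Young's inequality, $|\langle T_1\varphi,\varphi\rangle|\leq C_2a^{-1}\|\chi\|^2$ with $C_2$ independent of $a$. So $T_0+T_1\geq0$ as soon as $2a^2\geq C_2$.
\end{proof}

\begin{ex}
Let $g'(x)=(1+\rho(x))/(1+x^2)$, where $\rho\in C_c^\infty(\RR)$ is non-negative and not zero. Then $g$ satisfies the hypotheses of Proposition \ref{prop:infinite} and is not real analytic. So neither $g$ nor $-g$ belongs to any class $\mathrm K_b$, and the assumption of finite rank in Theorem \ref{thm:kato} cannot be removed.
\end{ex}

\end{document}
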